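\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Bb}{\bar B}
\newcommand{\rhob}{\bar\rho}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Entropic-Wasserstein barycenters:\\ a short proof of the CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

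\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under the original assumptions, of the central limit
theorem in $H^2$ for entropy-penalized Wasserstein barycenters due to Carlier,
Eichinger and Kroshnin \cite{CEK}. Starting from the global regularity of Brenier
potentials, we linearize the Monge--Amp\`ere equation by two integrations by parts
in the target variable. This yields a deterministic first-order expansion of the
barycenter with respect to the law of the data, and the limit theorem follows.
\end{abstract}

\textbf{Keywords:} Wasserstein barycenters, Monge--Amp\`ere equation, Reilly
identity, central limit theorem.

\medskip

\textbf{MS Classification:} 49Q22, 35J96, 60B12.

\section{Introduction}

A Wasserstein barycenter, as defined by Agueh and Carlier \cite{AC}, is a
Fr\'echet mean of probability measures for the quadratic transport distance.
Empirical barycenters of i.i.d.\ random measures are consistent \cite{LL}, but
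their fluctuations are hard to describe, in part because their support moves with
the sample. The entropy penalty proposed by Bigot, Cazelles and Papadakis
\cite{BCP} removes this obstacle. For data with positive $C^{1,\alpha}$ densities
on a ball, Carlier, Eichinger and Kroshnin \cite[Theorem~6.2]{CEK} proved that the
penalized barycenters satisfy a central limit theorem (CLT) in $H^2$. Our purpose
is to give a simpler proof of their theorem, with the same assumptions, topology
and covariance.

\smallskip

The proof in \cite{CEK} is the only one we know of. It first obtains the
optimality condition and the law of large numbers from a variational analysis,
moment bounds and a stability theorem. The Brenier potential is then differentiated
with respect to its source density, using a chart on the Banach manifold of
potentials that satisfy the second boundary condition. Schauder theory provides
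uniform $C^{3,\alpha}$ bounds, and the theory of oblique problems carries the
derivative over to Sobolev spaces. Finally, random Fredholm operators are inverted
and sent to their limit in the strong operator topology. The linearization step has
since been revisited by Gonz\'alez-Sanz and Sheng \cite{GS} and by Caja-Lopez,
Delgadino and Kitagawa \cite{CDK}, again through the implicit function theorem;
see also \cite{Loeper} and, on the torus, \cite{MBNW}.

\smallskip

We keep from \cite{CEK} the plan of linearizing the optimality condition and the
coercivity of the resulting operator. The main change is that we need no regularity
theory for the linearized equation. The nonlinear equation already supplies smooth
approximate solutions, so an a priori estimate is enough, and this estimate is
elementary in the target variable. Indeed, if $T$ and $T+\nabla w$ are Brenier maps
onto the ball, the field $\nabla w\circ T^{-1}$ is tangent to the sphere up to a
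quadratic error, and the Monge--Amp\`ere equation prescribes its weighted divergence
to first order. Since $\int\tr((DY)^2)\le\int(\dive Y)^2$ for tangent fields $Y$,
we control $D^2w$ in $L^2$ without third derivatives and without obliqueness. This
one bound gives the existence of the derivative, its boundedness from $L^2$ to
$H^2$, and the size of the remainder. The inequality itself is classical (Reilly
\cite{Reilly}, Grisvard \cite[Section~3.1]{Grisvard}), and related integrations by
parts were used for transport maps by Kolesnikov \cite{Kol} and by Kolesnikov and
Milman \cite{KM}. The rest is soft: one fixed-point argument gives existence,
characterization and stability of the barycenter, and only one deterministic
operator has to be inverted.

\smallskip

Like \cite{CEK}, we take Caffarelli's boundary regularity theorem \cite{Caf} as
given. We quote it with a constant that is uniform in the densities \cite{CT,CDK},
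whereas \cite{CEK} quotes the qualitative form and proves uniformity. So that this
difference conceals no work, a short appendix derives the uniformity we need from
the qualitative form. Schauder estimates and the implicit function theorem appear
only there, and a reader who accepts the uniform estimate can skip it. No result
of \cite{CEK} is assumed.

\smallskip

Section~\ref{sec-setting} fixes the notation and recalls the regularity theorem.
The barycenter is constructed in section~\ref{sec-char}, and the Brenier potential
is differentiated in section~\ref{sec-lin}. Section~\ref{sec-stat} contains the
first-order expansion and the CLT (Theorem~\ref{thm:CLT}).

\section{Setting and preliminaries}\label{sec-setting}

Let $B=B_R(0)\subset\R^d$ and fix $\lambda>0$, $\alpha\in(0,1)$ and $C_0>0$. All
function spaces are taken over $B$ or $\Bb$, and measures are identified with their
densities. We write $\norm{\cdot}_2$ and $\langle\cdot,\cdot\rangle$ for the norm
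and scalar product of $L^2$. A subscript $\diamond$ indicates the subspace of
functions with zero mean, and $\Pi f=f-\fint_Bf$. The letter $C$ stands for
constants depending only on $d,R,\lambda,\alpha,C_0$.

Throughout, $P$ is a Borel probability measure on the Wasserstein space such that
\begin{equation}\label{ass}
P(\cQ)=1,\qquad
\cQ=\Bigl\{\nu:\ \int_B\nu=1,\ \norm{\nu}_{C^{1,\alpha}}
+\norm{\log\nu}_{L^\infty}\le C_0\Bigr\}.
\end{equation}
This is the hypothesis of \cite[Theorem~6.2]{CEK}. For $Q$ in the set $\cP(\cQ)$ of
probability measures on $\cQ$, the entropic-Wasserstein barycenter $\bary(Q)$ is
the minimizer, among probability densities on $B$, of
\[
V_Q(\mu)=\frac12\int W_2^2(\mu,\nu)\dd Q(\nu)+\lambda\int_B\mu\log\mu .
\]
We shall find it in the set
\[
\cK=\Bigl\{\mu>0:\ \int_B\mu=1,\ \log\mu\text{ is $M$-Lipschitz on }\Bb\Bigr\},
\qquad M=1+\frac{2R}{\lambda}.
\]
Elements of $\cK$ lie between $e^{-2RM}/\abs B$ and $e^{2RM}/\abs B$. The set $\cK$
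is convex, because the constraint $\mu(x)\le e^{M\abs{x-y}}\mu(y)$ is linear. We
give $\cK$ and $\cQ$ the uniform topology. Both are compact by the
Arzel\`a--Ascoli theorem, so this is also their $W_2$ topology. If $f$ is a
continuous map from $\cQ$ to a Banach space, then
\begin{equation}\label{weak}
Q_j\rightharpoonup Q\text{ in }\cP(\cQ)\quad\Longrightarrow\quad
\int f\dd Q_j\to\int f\dd Q\ \text{ in norm},
\end{equation}
since partitions of unity approximate $f$ uniformly by finite sums
$\sum_k\chi_k(\cdot)f(\nu_k)$ with $\chi_k$ continuous and real-valued.

For positive probability densities $\mu,\nu$ on $\Bb$, Brenier's theorem
\cite{Brenier} gives a unique convex function $\Phi^\nu(\mu)$ on $B$ with zero mean
whose gradient pushes $\mu$ forward to $\nu$. This gradient is the optimal transport
map. Here is the regularity theorem that we use.

\begin{thm}\label{thm:reg}
Let $\beta\in(0,1)$, and let $\mu,\nu$ be positive probability densities on $\Bb$
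with $\ell$-Lipschitz logarithms. Set $\varphi=\Phi^\nu(\mu)$.
\begin{itemize}
\item[(i)] One has $\varphi\in C^{2,\beta}(\Bb)$, the map $\nabla\varphi$ is a
diffeomorphism of $\Bb$, and
\begin{equation}\label{MA}
\nu(\nabla\varphi)\det D^2\varphi=\mu\ \text{ in }\Bb,\qquad
\abs{\nabla\varphi}=R\ \text{ on }\partial B .
\end{equation}
\item[(ii)] The norm $\norm{\varphi}_{C^{2,\beta}}$ is bounded in terms of
$d,R,\beta,\ell$ only.
\end{itemize}
\end{thm}

Part (i) is Caffarelli's theorem \cite{Caf}, in the form given in
\cite[Theorem~3.3]{DF}; see also \cite{Urbas,CLW}. For (ii), see
\cite[Section~5]{CT} or \cite[Lemma~1.7]{CDK}. We use (ii) only through the next
statement, which the appendix derives from (i) alone.

\begin{corollary}\label{cor:cont}
The map $(\mu,\nu)\mapsto\Phi^\nu(\mu)$ is continuous, hence bounded and uniformly
continuous, from $\cK\times\cQ$ to $C^2(\Bb)$. Moreover
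$C^{-1}I\le D^2\Phi^\nu(\mu)\le CI$.
\end{corollary}

\begin{proof}
If $(\mu_j,\nu_j)\to(\mu,\nu)$, the sequence $\Phi^{\nu_j}(\mu_j)$ is precompact in
$C^2$ by (ii). Any cluster point is convex, has zero mean, and its gradient pushes
$\mu$ to $\nu$, so it equals $\Phi^\nu(\mu)$. The lower bound on the Hessian follows
from the upper bound and \eqref{MA}.
\end{proof}

\section{Characterization and stability}\label{sec-char}

The equation below is that of \cite[Proposition~3.5]{CEK}, and its sufficiency is
proved as there. We avoid proving its necessity by constructing a solution.

\begin{proposition}\label{prop:bar}
For every $Q\in\cP(\cQ)$, the functional $V_Q$ has a unique minimizer
$\rho=\bary(Q)$. It belongs to $\cK\cap C^2(\Bb)$, its logarithm is
$(M-1)$-Lipschitz, and
\begin{equation}\label{EL}
\Pi\Bigl(\lambda\log\rho+\frac{\abs x^2}2\Bigr)=\int\Phi^\nu(\rho)\dd Q(\nu).
\end{equation}
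If $Q_j\rightharpoonup Q$, then $\bary(Q_j)\to\bary(Q)$ in $C^2(\Bb)$.
\end{proposition}

\begin{proof}
For $\mu\in\cK$, let $\Gamma(Q,\mu)$ be the probability density proportional to
\[
\exp\Bigl(\frac1\lambda\int\Phi^\nu(\mu)\dd Q(\nu)-\frac{\abs x^2}{2\lambda}\Bigr).
\]
Its logarithm is $2R/\lambda$-Lipschitz since $\abs{\nabla\Phi^\nu(\mu)}\le R$. By
Corollary~\ref{cor:cont} and \eqref{weak}, $\Gamma$ is continuous from
$\cP(\cQ)\times\cK$ to $C^2(\Bb)$. Schauder's fixed-point theorem on the compact
convex set $\cK$ therefore gives $\rho=\Gamma(Q,\rho)$, which is \eqref{EL}.

Let $\rho$ be any such fixed point and $\mu$ any probability density on $B$. Since
$\abs x^2/2-\Phi^\nu(\rho)$ is a Kantorovich potential from $\rho$ to $\nu$,
duality gives
\[
\frac12W_2^2(\mu,\nu)-\frac12W_2^2(\rho,\nu)\ge
\int_B\Bigl(\frac{\abs x^2}2-\Phi^\nu(\rho)\Bigr)(\mu-\rho).
\]
By \eqref{EL}, the $Q$-average of the right-hand side is
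$-\lambda\int_B(\mu-\rho)\log\rho$. Hence
$V_Q(\mu)-V_Q(\rho)\ge\lambda\int_B\mu\log(\mu/\rho)$, which is positive unless
$\mu=\rho$. So $\rho$ is the unique minimizer.

Finally, if $Q_j\rightharpoonup Q$, every cluster point of $\rho_j=\bary(Q_j)$ in
$\cK$ is a fixed point of $\Gamma(Q,\cdot)$. Thus $\rho_j\to\bary(Q)$ in $\cK$, and
then in $C^2$ because $\rho_j=\Gamma(Q_j,\rho_j)$.
\end{proof}

\section{Linearization of the Brenier potential}\label{sec-lin}

\subsection{An a priori estimate}\label{sec-apriori}

\begin{lemma}\label{lem:reilly}
If $Y\in C^1(\Bb;\R^d)$ satisfies $Y(y)\cdot y=0$ on $\partial B$, then
\[
\int_B\tr\bigl((DY)^2\bigr)\le\int_B(\dive Y)^2 .
\]
\end{lemma}

\begin{proof}
For any $C^2$ field, $\dive(Y\dive Y-DY\,Y)=(\dive Y)^2-\tr((DY)^2)$. Hence
\[
\int_B\Bigl[(\dive Y)^2-\tr\bigl((DY)^2\bigr)\Bigr]
=\frac1R\int_{\partial B}\bigl[(Y\cdot y)\dive Y-(DY\,Y)\cdot y\bigr],
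\]
and this extends to $C^1$ fields by density. If $Y$ is tangent, differentiating
$Y\cdot y=0$ along $Y$ gives $(DY\,Y)\cdot y=-\abs Y^2$ on $\partial B$. The
right-hand side is then nonnegative.
\end{proof}

Given $(\rho,\nu)\in\cK\times\cQ$, write $T=\nabla\Phi^\nu(\rho)$ and
$A=D^2\Phi^\nu(\rho)$, so that $\nu(T)\det A=\rho$. The linearization of \eqref{MA}
is
\[
Lv=\rho\tr(A^{-1}D^2v)+(\det A)\,\nabla\nu(T)\cdot\nabla v .
\]
Call $(v,\eta)\in C^2_\diamond(\Bb)\times C^1(\Bb)$ \emph{admissible} if
$T\cdot\nabla v=\eta$ on $\partial B$. Admissible pairs form a vector space.

\begin{lemma}\label{lem:apriori}
For every admissible pair $(v,\eta)$ and every $\zeta\in C^1(\Bb)$,
\begin{gather}
\abs[\Big]{\int_B\zeta Lv+\int_B\rho A^{-1}\nabla v\cdot\nabla\zeta}
\le C\norm\eta_{H^1}\norm\zeta_{H^1},\label{green}\\
\norm v_{H^2}\le C\bigl(\norm{Lv}_2+\norm\eta_{H^1}\bigr).\label{apriori}
\end{gather}
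\end{lemma}

\begin{proof}
Apply the divergence theorem to the $C^1$ field
$\nu\,[(\zeta\nabla v)\circ T^{-1}]$ and substitute $y=T(x)$ in the volume integral:
\[
\int_B\zeta Lv+\int_B\rho A^{-1}\nabla v\cdot\nabla\zeta
=\frac1R\int_{\partial B}\nu\,\bigl[(\zeta\eta)\circ T^{-1}\bigr].
\]
Since $T$ is uniformly bi-Lipschitz, the trace inequality gives \eqref{green}.
Taking $\zeta=v$ and using the Poincar\'e--Wirtinger inequality, we get
\begin{equation}\label{H1}
\norm v_{H^1}\le C\bigl(\norm{Lv}_2+\norm\eta_{H^1}\bigr).
\end{equation}
Next, the field $Y=(\nabla v-R^{-2}\eta T)\circ T^{-1}$ is $C^1$ and tangent to
$\partial B$. It satisfies
\[
(DY)\circ T=N+E,\qquad N=D^2v\,A^{-1},\qquad \norm E_2\le C\norm\eta_{H^1}.
\]
Lemma~\ref{lem:reilly} thus reads
$\int_B\tr((N+E)^2)\det A\le\int_B(\tr N+\tr E)^2\det A$. As $D^2v$ is symmetric,
$\tr(N^2)=\abs{A^{-1/2}D^2v\,A^{-1/2}}^2\ge C^{-1}\abs{D^2v}^2$, where
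$\abs\cdot$ is the Frobenius norm. Therefore
\[
\norm{D^2v}_2^2\le C\bigl(\norm{\tr N}_2^2+\norm E_2^2
+\norm E_2\norm{D^2v}_2\bigr).
\]
Young's inequality, the bound $\abs{\tr N}\le C(\abs{Lv}+\abs{\nabla v})$ and
\eqref{H1} now give \eqref{apriori}.
\end{proof}

\subsection{Differentiability}

From now on, $T$, $A$ and $L$ are those of the pair $(\rhob,\nu)$, where
$\rhob=\bary(P)$. For $u\in L^2_\diamond$, let $S_\nu u$ be the unique
$h\in H^1_\diamond$ such that
\begin{equation}\label{neumann}
\int_B\rhob A^{-1}\nabla h\cdot\nabla\zeta=-\int_Bu\zeta
\qquad\text{for all }\zeta\in H^1 .
\end{equation}
By the Lax--Milgram lemma, $S_\nu\colon L^2_\diamond\to H^1_\diamond$ is well defined
and bounded. It is symmetric and nonpositive on $L^2_\diamond$, as one sees by taking
$\zeta=S_\nu u'$. The next result identifies $S_\nu$ with the derivative
$(\Phi^\nu)'(\rhob)$, extended to $L^2_\diamond$.

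\begin{proposition}\label{prop:diff}
For every $u\in L^2_\diamond$, the map $\nu\mapsto S_\nu u$ is continuous from $\cQ$
to $H^2_\diamond$ and $\norm{S_\nu u}_{H^2}\le C\norm u_2$. Moreover, as
$\mu\to\rhob$ in $\cK$,
\begin{equation}\label{remainder}
\sup_{\nu\in\cQ}\norm{\Phi^\nu(\mu)-\Phi^\nu(\rhob)-S_\nu(\mu-\rhob)}_{H^2}
=o\bigl(\norm{\mu-\rhob}_2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: increments almost solve the linear problem.}
For $\mu\in\cK$, set
\[
w_\mu=\Phi^\nu(\mu)-\Phi^\nu(\rhob),\qquad \eta_\mu=-\tfrac12\abs{\nabla w_\mu}^2 .
\]
The pair $(w_\mu,\eta_\mu)$ is admissible, because $\abs{T+\nabla w_\mu}=\abs T=R$
on $\partial B$. Consider its defect
\[
e(\mu)=\norm{Lw_\mu-(\mu-\rhob)}_2+\norm{\eta_\mu}_{H^1}.
\]
By \eqref{MA}, $\mu=\nu(T+\nabla w_\mu)\det(A+D^2w_\mu)$. The function
$(p,X)\mapsto\nu(p)\det X$ is bounded in $C^{1,\alpha}$ on the convex set
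$\Bb\times\{\abs X\le C\}$, so Taylor's formula gives
\[
\abs{Lw_\mu-(\mu-\rhob)}\le C\bigl(\abs{\nabla w_\mu}+\abs{D^2w_\mu}\bigr)^{1+\alpha}.
\]
The same bound holds for $\abs{\eta_\mu}+\abs{\nabla\eta_\mu}$, since
$\norm{w_\mu}_{C^2}\le C$. Together with \eqref{apriori}, this yields
\[
e(\mu)\le C\norm{w_\mu}_{C^2}^\alpha\norm{w_\mu}_{H^2}
\le C\norm{w_\mu}_{C^2}^\alpha\bigl(\norm{\mu-\rhob}_2+e(\mu)\bigr).
\]
By Corollary~\ref{cor:cont}, $\norm{w_\mu}_{C^2}\to0$ as $\mu\to\rhob$, uniformly in
$\nu$. The last term can thus be absorbed, and
\begin{equation}\label{defect}
e(\mu)=o\bigl(\norm{\mu-\rhob}_2\bigr)\quad\text{uniformly in }\nu\in\cQ .
\end{equation}

\textbf{Step 2: difference quotients converge.}
Let $u$ be Lipschitz with zero mean. As $\log\rhob$ is $(M-1)$-Lipschitz,
$\rhob+tu\in\cK$ for small $t>0$. The admissible pairs
$(h_t,\theta_t)=t^{-1}(w_{\rhob+tu},\eta_{\rhob+tu})$ satisfy, by \eqref{defect},
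\[
Lh_t\to u\ \text{ in }L^2,\qquad \theta_t\to0\ \text{ in }H^1
\qquad\text{as }t\to0 .
\]
Applying \eqref{apriori} to $(h_t-h_s,\theta_t-\theta_s)$ shows that $h_t$ is Cauchy
in $H^2_\diamond$. By \eqref{green} and the density of $C^1(\Bb)$ in $H^1$, its limit
solves \eqref{neumann}. Hence $h_t\to S_\nu u$ in $H^2$.

\textbf{Step 3: conclusion.}
Apply \eqref{apriori} to $(h_t,\theta_t)$ and let $t\to0$ to get
$\norm{S_\nu u}_{H^2}\le C\norm u_2$. This extends to all $u\in L^2_\diamond$ by
density. Now take $u=\mu-\rhob$, apply \eqref{apriori} to
$(w_\mu-h_t,\eta_\mu-\theta_t)$ and let $t\to0$. We obtain
$\norm{w_\mu-S_\nu(\mu-\rhob)}_{H^2}\le Ce(\mu)$, so \eqref{remainder} follows from
\eqref{defect}. Finally, for Lipschitz $u$, \eqref{remainder} shows that
$\nu\mapsto S_\nu u$ is the uniform limit of the continuous maps $\nu\mapsto h_t$.
Continuity for general $u$ follows by density and the uniform bound.
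\end{proof}

\section{Statistical properties}\label{sec-stat}

\subsection{A deterministic expansion}

For $Q\in\cP(\cQ)$ and $u\in L^2_\diamond$, put $S_Qu=\int S_\nu u\dd Q(\nu)$, and
define
\[
Gu=\lambda\,\Pi\Bigl(\frac u{\rhob}\Bigr)-S_Pu
=\lambda\frac u{\rhob}-\lambda\fint_B\frac u{\rhob}
-\E\bigl[(\Phi^\nu)'(\rhob)\,u\bigr].
\]

\begin{proposition}\label{prop:exp}
The operator $G$ is symmetric on $L^2_\diamond$, and it is an isomorphism of both
$L^2_\diamond$ and $H^2_\diamond$. If $Q_j\rightharpoonup P$ in $\cP(\cQ)$ and
$Z_j=\int\Phi^\nu(\rhob)\dd(Q_j-P)(\nu)$, then
\begin{equation}\label{expansion}
\norm{\bary(Q_j)-\rhob-G^{-1}Z_j}_{H^2}=o\bigl(\norm{Z_j}_{H^2}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: invertibility.}
Since $\rhob$ is positive and $C^2$, the operator $G$ is bounded on both spaces. On
$L^2_\diamond$ it is symmetric and
$\langle Gu,u\rangle\ge\lambda\int_Bu^2/\rhob\ge C^{-1}\norm u_2^2$, so it is
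invertible there. If $Gu=g\in H^2_\diamond$, then
\[
\lambda u=\rhob\,\Bigl(g+S_Pu+\lambda\fint_B\frac u{\rhob}\Bigr).
\]
By Proposition~\ref{prop:diff}, $u\in H^2$ and
$\norm u_{H^2}\le C(\norm g_{H^2}+\norm u_2)\le C\norm g_{H^2}$.

\textbf{Step 2: expansion.}
Let $u_j=\bary(Q_j)-\rhob$, which tends to $0$ in $C^2$ by
Proposition~\ref{prop:bar}. Subtracting the equations \eqref{EL} for $Q_j$ and $P$
gives
\[
\lambda\,\Pi\Bigl(u_j\int_0^1\frac{\mathrm dt}{\rhob+tu_j}\Bigr)
=Z_j+\int\bigl[\Phi^\nu(\rhob+u_j)-\Phi^\nu(\rhob)\bigr]\dd Q_j(\nu).
\]
The integral on the left tends to $1/\rhob$ in $C^2$. So, in $H^2$, the left-hand
side is $\lambda\Pi(u_j/\rhob)+o(\norm{u_j}_{H^2})$. By \eqref{remainder}, the
right-hand side is $Z_j+S_{Q_j}u_j+o(\norm{u_j}_2)$.

The operators $S_{Q_j}\colon L^2_\diamond\to H^2_\diamond$ are uniformly bounded and
converge pointwise to $S_P$, by Proposition~\ref{prop:diff} and \eqref{weak}. They
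therefore converge uniformly on the unit ball of $H^2_\diamond$, which is precompact
in $L^2$. Thus $S_{Q_j}u_j=S_Pu_j+o(\norm{u_j}_{H^2})$, and altogether
\[
u_j=G^{-1}Z_j+o\bigl(\norm{u_j}_{H^2}\bigr)\quad\text{in }H^2 .
\]
In particular $\norm{u_j}_{H^2}\le C\norm{Z_j}_{H^2}$ for large $j$, and
\eqref{expansion} follows.
\end{proof}

\subsection{Central limit theorem}

Let $\nu_1,\nu_2,\dots$ be independent with law $P$, and set
$P_n=\frac1n\sum_{i=1}^n\delta_{\nu_i}$ and $\rhob_n=\bary(P_n)$. By
Proposition~\ref{prop:bar}, $\rhob_n$ is a continuous function of
$(\nu_1,\dots,\nu_n)$ with values in $C^2(\Bb)$, hence a random variable.
Covariance operators are written for the $L^2$ pairing, that is,
$\langle\Var(X)f,g\rangle=\operatorname{Cov}(\langle X,f\rangle,\langle X,g\rangle)$.
They determine centered Gaussian laws on $H^2_\diamond$, since the functionals
$\langle\cdot,f\rangle$ are dense in its dual.

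\begin{thm}[central limit theorem]\label{thm:CLT}
Under assumption \eqref{ass}, one has, in $H^2_\diamond(B)$,
\[
\sqrt n\,(\rhob_n-\rhob)\xrightarrow{\ d\ }\mathcal N(0,\Sigma),\qquad
\Sigma=G^{-1}\Var\bigl(\Phi^\nu(\rhob)\bigr)\,G^{-1}.
\]
\end{thm}

\begin{proof}
The variables $\Phi^{\nu_i}(\rhob)$ are i.i.d.\ and bounded in $H^2_\diamond$. By the
CLT in separable Hilbert spaces \cite[Theorem~10.5]{LT},
\[
\sqrt n\,Z_n=\frac1{\sqrt n}\sum_{i=1}^n
\bigl(\Phi^{\nu_i}(\rhob)-\E\,\Phi^\nu(\rhob)\bigr)\xrightarrow{\ d\ }\xi
\quad\text{in }H^2_\diamond,
\]
where $\xi$ is centered Gaussian with the covariance of $\Phi^\nu(\rhob)$. Almost
surely $P_n\rightharpoonup P$, by the law of large numbers applied to a countable
dense subset of $C(\cQ)$. Proposition~\ref{prop:exp} then shows that
\[
\frac{\norm{\sqrt n\,(\rhob_n-\rhob)-G^{-1}\sqrt n\,Z_n}_{H^2}}
{1+\norm{\sqrt n\,Z_n}_{H^2}}\longrightarrow0\quad\text{a.s.}
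\]
The denominator is bounded in probability, so the numerator tends to $0$ in
probability. Hence $\sqrt n\,(\rhob_n-\rhob)$ converges in distribution to the
centered Gaussian $G^{-1}\xi$. Its covariance is $\Sigma$ because $G$ is symmetric.
\end{proof}

\begin{remark}
Independence was used only to ensure that $P_n\rightharpoonup P$ a.s.\ and that
$\sqrt n\,Z_n$ converges in distribution to some $\xi$ in $H^2_\diamond$. Any
sampling scheme on $\cQ$ with these two properties gives
$\sqrt n\,(\rhob_n-\rhob)\xrightarrow{d}G^{-1}\xi$.
\end{remark}

\appendix
\section{Uniformity from qualitative regularity}

We prove Corollary~\ref{cor:cont} using only part (i) of Theorem~\ref{thm:reg}.
This is the usual openness step of the continuity method; compare
\cite{Urbas,GS}. Combining it with compactness to get uniform bounds is an idea from
\cite[Proposition~5.2]{CEK}.

Fix $0<\beta<\gamma<\alpha$ and $(\rho,\nu_0)\in\cK\times\cQ$. Let
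$\varphi=\Phi^{\nu_0}(\rho)$, and let $T,A,L$ be as in section~\ref{sec-apriori} for
this pair. The proof of Lemma~\ref{lem:apriori} uses only (i) if its constants are
allowed to depend on the pair. Let $U_\nu$ be the image of $\log\nu$ under a bounded
linear extension operator from $C^{1,\gamma}(\Bb)$ to $C^{1,\gamma}(\R^d)$. For
$\psi$ near $\varphi$ in $C^{2,\beta}(\Bb)$ and $(\mu,\nu)\in\cK\times\cQ$, set
\[
\mathcal F(\psi,\mu,\nu)=\Bigl(\log\det D^2\psi+U_\nu(\nabla\psi)-\log\mu
-\int_B\psi,\ \ \abs{\nabla\psi}^2-R^2\Bigr),
\]
an element of $C^{0,\beta}(\Bb)\times C^{1,\beta}(\partial B)$. By the compact
embeddings of H\"older spaces, $\log\mu\in C^{0,\beta}$ and $U_\nu\in C^{1,\gamma}$
depend continuously on $(\mu,\nu)$. The function $\nabla U_\nu(\nabla\psi)$ depends
continuously on $(\psi,\nu)$ in the uniform norm and is locally bounded in
$C^{0,\gamma}$, so it depends continuously in $C^{0,\beta}$. Hence $\mathcal F$ is
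differentiable in $\psi$, and $\mathcal F$ and $\partial_\psi\mathcal F$ are jointly
continuous. At $(\varphi,\rho,\nu_0)$ we have $\mathcal F=0$ and
\[
\partial_\psi\mathcal F\,h=\Bigl(\frac{Lh}\rho-\int_Bh,\ \ 2T\cdot\nabla h\Bigr).
\]

This operator is invertible. Indeed, $\abs T^2$ is maximal on $\partial B$, so there
$AT=\kappa x$ with $\kappa\ge0$, and $\kappa\,T\cdot x=AT\cdot T>0$ forces
$T\cdot x>0$. By Schauder's theory for the oblique derivative problem
\cite[Theorem~6.31]{GT}, the map $h\mapsto(Lh/\rho,\ h+2T\cdot\nabla h)$ is an
isomorphism from $C^{2,\beta}(\Bb)$ onto
$C^{0,\beta}(\Bb)\times C^{1,\beta}(\partial B)$. Our operator is a compact
perturbation of it, so injectivity suffices. If $h$ is in the kernel, then
$(\Pi h,0)$ is admissible and \eqref{green} with $\zeta=1$ gives
$\int_Bh=\int_BLh=0$. Thus $Lh=0$, and $h=0$ by \eqref{apriori}.

For $(\mu,\nu)$ near $(\rho,\nu_0)$, the implicit function theorem now gives a zero
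$\psi$ of $\mathcal F(\cdot,\mu,\nu)$, which tends to $\varphi$ in $C^{2,\beta}$ as
$(\mu,\nu)\to(\rho,\nu_0)$. In particular $D^2\psi>0$, so $\nabla\psi$ is injective.
The set $\nabla\psi(B)$ is open, bounded and nonempty, and its boundary lies in
$\nabla\psi(\partial B)\subset\partial B$. It therefore equals $B$. Integrating the
equation $\nu(\nabla\psi)\det D^2\psi=\mu\exp(\int_B\psi)$ gives $\int_B\psi=0$, so
$\psi=\Phi^\nu(\mu)$ by Brenier's theorem. This proves continuity at $(\rho,\nu_0)$.
The bounds in Corollary~\ref{cor:cont} follow from the compactness of
$\cK\times\cQ$ and \eqref{MA}.\qed

\end{document}
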